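\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\qq}{\mathbf q}
\newcommand{\pp}{\mathbf p}
\newcommand{\vv}{\mathbf v}
\newcommand{\uu}{\mathbf u}
\newcommand{\yy}{\mathbf y}
\newcommand{\bt}{\mathbf t}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\Bad}{\mathrm{Bad}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Badly approximable systems of affine forms with moving targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system of affine forms $\qq\mapsto \qq X-\balpha-\yy_\qq$, where $X$ is a real $m\times n$ matrix, $\balpha\in\R^n$, and the target $\yy_\qq\in\R^n$ is an arbitrary function of $\qq\in\Z^m$. For a constant target, the theorems of Jarn\'ik, Schmidt and Kleinbock say that the badly approximable systems have full Hausdorff dimension. Their proofs rely on a lattice structure which a moving target destroys.

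We prove that the conclusion survives for every moving target, with no logarithmic loss. This holds in the doubly metric setting for all $m,n$, and in the singly metric setting for $m\geq2$. We also bound the dimension for a given approximation constant, uniformly in the target, and we treat restricted denominators such as the primes. The sets in question need not be winning for Schmidt's game, and they can be empty if the target is allowed to depend on the numerator as well.
\end{abstract}

\maketitle

\section{Background and statements of results}

\subsection{Affine forms with a fixed target}

Write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the distance to the nearest integer vector. Vectors are rows, and an $m\times n$ matrix is regarded as a point of $\R^{mn}$. A pair $(X,\balpha)\in\R^{mn}\times\R^n$ is \emph{badly approximable} if
\[
\liminf_{\qq\in\Z^m,\ |\qq|\to\infty}|\qq|^{m/n}\|\qq X-\balpha\|>0 .
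\]
In the \emph{doubly metric} theory both $X$ and $\balpha$ vary, and in the \emph{singly metric} theory only $X$ does.

For $\balpha=\mathbf 0$ the badly approximable matrices have full Hausdorff dimension, by Jarn\'ik \cite{Jarnik} when $m=n=1$ and by Schmidt \cite{Schmidt2} in general. Kleinbock \cite{Kleinbock} proved the doubly metric statement. Einsiedler and Tseng \cite{ET} showed that for each fixed $\balpha$ the set is winning for Schmidt's game. Hussain, Kristensen and Simmons \cite{HKS} showed that the set of pairs is hyperplane winning. For recent progress with weights see \cite{Wu}.

These results depend on the vectors $(\qq X-\balpha-\pp,\qq)$ forming a coset of a lattice. The difference of two good approximations is then a good homogeneous approximation. Through a simplex lemma (see \cite{KTV}) or a flow on a space of lattices, this limits the number of dangerous pairs $(\pp,\qq)$ at each step of a Cantor construction.

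\subsection{Affine forms with a moving target}

A \emph{moving target} is any family $\yy=(\yy_\qq)_{\qq\in\Z^m}$ of vectors in $\R^n$. For $c>0$ put
\begin{align*}
\Bad^{\yy}(m,n;c)&=\Big\{(X,\balpha):\liminf_{|\qq|\to\infty}|\qq|^{m/n}\|\qq X-\balpha-\yy_\qq\|\geq c\Big\},\\
\Bad^{\yy}_{\mathbf 0}(m,n;c)&=\Big\{X:\liminf_{|\qq|\to\infty}|\qq|^{m/n}\|\qq X-\yy_\qq\|\geq c\Big\}.
\end{align*}
Let $\Bad^{\yy}(m,n)$ and $\Bad^{\yy}_{\mathbf 0}(m,n)$ be the unions over $c>0$. A fixed $\balpha$ can be absorbed into $\yy$, so the second set covers the whole singly metric theory.

The Lebesgue theory is often insensitive to moving the target. The doubly metric Khintchine--Groshev theorem uses only pairwise independence \cite{Cassels,Sprindzuk}, and for singly metric results see \cite{HR}. Bad approximability is a different matter, because subtracting two approximations now gives no information. Schmidt's game handles arbitrary targets along lacunary sequences \cite{BFK}. For denser sequences the available tool has been the method of Peres and Schlag \cite{PS}, which loses a logarithm: for one form in one variable it gives $c/(q\log q)$ in place of $c/q$. See \cite{BM} and \cite[\S1.5]{Mosh}. In the latter, Moshchevitin lists several one-parameter results of this type and remarks that for arbitrary targets their order might be optimal.

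Our main results show that there is no loss in the doubly metric setting, nor in the singly metric setting with at least two variables.

\begin{theorem}\label{thm:doubly}
Let $m,n\geq1$. There are a constant $C$ and a positive function $\delta(c)$, depending only on $m$ and $n$, such that for every moving target $\yy$, every $0<c\leq1$ and every nonempty open set $U\subseteq\R^{mn}\times\R^n$,
\[
(m+1)n-Cc^n\leq\dim\big(\Bad^{\yy}(m,n;c)\cap U\big)\leq(m+1)n-\delta(c).
\]
In particular, $\Bad^{\yy}(m,n)$ is a null set of full Hausdorff dimension.
\end{theorem}

\begin{theorem}\label{thm:singly}
Let $m\geq2$ and $n\geq1$. There are $C$ and $\delta(c)>0$, depending only on $m$ and $n$, such that for every moving target $\yy$, every $0<c\leq1$ and every nonempty open set $U\subseteq\R^{mn}$,
\[
mn-Cc^n\leq\dim\big(\Bad^{\yy}_{\mathbf 0}(m,n;c)\cap U\big)\leq mn-\delta(c).
\]
In particular, $\Bad^{\yy}_{\mathbf 0}(m,n)$ is a null set of full Hausdorff dimension.
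\end{theorem}

The order $c^n$ in Theorem \ref{thm:singly} cannot be improved, since it is the true order of the codimension when $\yy=\mathbf 0$ \cite{Simmons}. The singly metric case $m=1$ is not covered, and we leave it open. Our proof needs the zero sets of two of the forms to meet transversally, and in that case they are points.

\begin{corollary}\label{cor:countable}
For any countable collection of moving targets, the intersection of the sets $\Bad^{\yy}(m,n)$ has full Hausdorff dimension in every nonempty open set. If $m\geq2$, the same holds for the sets $\Bad^{\yy}_{\mathbf 0}(m,n)$.
\end{corollary}

\subsection{Restricted integer vectors}

One theme of \cite{HKS} is the effect of confining the integer vectors to a prescribed set. Since our method does not use a group structure, it allows the denominators to come from a sparse set, provided that their directions are not too concentrated. For $\uu,\uu'\in\R^D$ let $|\uu\wedge\uu'|$ be the largest absolute value of a $2\times2$ minor of the matrix with rows $\uu,\uu'$.

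\begin{definition}\label{def:spread}
Let $D\geq2$. A sequence $(\vv_k)_{k\geq1}$ of pairwise linearly independent vectors in $\Z^D$ is \emph{spread} if there are constants $\Lambda\geq1$ and $0<\kappa\leq1$, and numbers $A_i(j)$ with
\[
A_i(0)=1,\qquad A_i(j)\leq A_i(j+1)\leq\Lambda A_i(j)\qquad(1\leq i\leq D,\ j\geq0),
\]
such that the following holds. For each $j\geq0$, the vectors
\[
\uu_k=\big(v_{k,1}/A_1(j),\dots,v_{k,D}/A_D(j)\big),\qquad k\in I_j:=\Z\cap[2^j,2^{j+1}),
\]
satisfy $\Lambda^{-1}\leq|\uu_k|\leq\Lambda$ and
\begin{equation}\label{eq:spread}
\#\{(k,k')\in I_j^2:|\uu_k\wedge\uu_{k'}|\leq r\}\leq\Lambda r^\kappa4^j\qquad\text{for all }r\geq2^{-\kappa j}.
\end{equation}
\end{definition}

The results above will be deduced from the next theorem, in which $Z$ is a real $D\times n$ matrix.

\begin{theorem}\label{thm:general}
Let $(\vv_k)$ be a spread sequence in $\Z^D$ and let $n\geq1$.
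\begin{enumerate}
\item[(i)] Let $h$ run over a countable set. For each $h$ let $(\yy^{(h)}_k)_k$ be a sequence in $\R^n$ and let $0<c_h\leq1$. Suppose that $\sum_hc_h^\lambda<\infty$ for some $0<\lambda<n$. Then for every $0<c\leq1$ and every nonempty open set $U$, the set of $Z\in U$ such that
\[
k^{1/n}\|\vv_kZ-\yy_k^{(h)}\|\geq c\,c_h\quad\text{for all but finitely many pairs }(h,k)
\]
has dimension at least $Dn-Cc^n$. Here $C$ does not depend on $c$, $U$ or the targets.
\item[(ii)] For every $c>0$ there is $\delta>0$ such that, for every sequence $(\yy_k)$ in $\R^n$,
\[
\dim\big\{Z:\liminf_{k\to\infty}k^{1/n}\|\vv_kZ-\yy_k\|\geq c\big\}\leq Dn-\delta .
\]
\end{enumerate}
\end{theorem}

For prime denominators this gains a full logarithm over the bound $c/p$ which an ordinary badly approximable pair provides.

\begin{corollary}\label{cor:primes}
For any real numbers $y_p$ indexed by the primes, the set
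\[
\Big\{(x,\alpha)\in\R^2:\liminf_{p\to\infty}\frac{p}{\log p}\,\|px-\alpha-y_p\|>0\Big\}
\]
has Hausdorff dimension $2$. If $p/\log p$ is multiplied by any function tending to zero, the dimension is less than $2$.
\end{corollary}

\subsection{Two limitations}

In view of \cite{HKS}, one might expect our sets to be winning. One might also expect Theorem \ref{thm:doubly} to hold for any bounded perturbation of the integer lattice. Neither is the case.

\begin{theorem}\label{thm:limits}
\leavevmode
\begin{enumerate}
\item[(i)] For all $m,n$ there is a moving target for which $\Bad^{\yy}(m,n)$ is not winning for Schmidt's game. For $m\geq2$ the same is true of $\Bad^{\yy}_{\mathbf 0}(m,n)$.
\item[(ii)] There are numbers $y_{p,q}\in[-\frac12,\frac12]$, for $p\in\Z$ and $q\geq1$, such that every $(x,\alpha)\in\R^2$ satisfies
\[
\liminf_{q\to\infty}\ q\min_{p\in\Z}|qx-\alpha-p-y_{p,q}|=0 .
\]
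\end{enumerate}
\end{theorem}

Part (i) gives sets of badly approximable points which have full dimension but are not winning; compare the discussion in \cite[\S1.6]{Mosh}.

The idea of the proof of Theorem \ref{thm:general} is as follows. Pairwise independence shows that the zero sets of the forms are evenly distributed near most points. A Cantor construction needs this information inside the small cubes already chosen, where independence is no longer available. We recover it from geometry. For two transversal zero sets, the probability that a random small cube meets both is a Lipschitz function of their positions, whose normalised Lipschitz constant does not depend on the size of the small cube. Even distribution in one cube therefore implies approximate pairwise independence inside it, and hence even distribution in most subcubes. This can be iterated down to a bounded scale. The use of transversality in a second moment estimate goes back to C\'ordoba \cite{Cordoba}.

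\medskip

\noindent{\bf Notation.} We write $a\ll b$ or $a=O(b)$ if $|a|\leq Cb$, and $a\asymp b$ if $a\ll b\ll a$. In Sections \ref{sec:prelim}--\ref{sec:general}, these constants and the constants called $C$ depend only on $D,n,\Lambda,\kappa$, unless stated otherwise. They never depend on the target. We put $d=Dn$. The closed ball $B(W,K)\subseteq\R^d$ is taken in the maximum norm, $|E|$ is the Lebesgue measure of $E$, and $\avg_E$ is the average over $E$.

\section{Preliminaries and auxiliary results}\label{sec:prelim}

Fix a spread sequence $(\vv_k)$.

\subsection{Boxes and sparse sets}

Put $e_i(j)=\lfloor j/n+\log_2A_i(j)\rfloor$. These integers are nondecreasing in $j$, they vanish for $j=0$, and
\begin{equation}\label{eq:grid}
s/n-1\leq e_i(j+s)-e_i(j)\leq Cs\qquad(j,s\geq0).
\end{equation}
From now on we define $\uu_k$ using $2^{e_i(j)-j/n}$ in place of $A_i(j)$. This multiplies each coordinate by a factor in $[1,2]$ which is constant on $I_j$. So the conditions on the $\uu_k$ still hold after $\Lambda$ is doubled.

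A \emph{box of level $j$} is a product of closed dyadic intervals, of length $2^{-e_i(j)}$ for each entry in row $i$ of $Z$. The boxes of a given level tile $\R^d$, these tilings are nested, and the boxes of level $0$ are unit cubes.

A set $E$ is \emph{$(l,s,\varepsilon)$-sparse} if it is a union of boxes of level $l+s$ and $|E\cap B|\leq\varepsilon|B|$ for every box $B$ of level $l$. We regard $l,s,\varepsilon$ as part of the data of $E$. We say that $E$ \emph{starts} at level $l$, and we call $\varepsilon2^{\delta s}$ its \emph{$\delta$-cost}.

\subsection{A Cantor construction}

The next lemma is a variant of the constructions of Peres and Schlag \cite{PS} and Badziahin and Velani \cite{BV}. The potential is of the kind used in \cite[Appendix C]{FSU}.

\begin{lemma}\label{lem:cantor}
Let $1/\delta$ be a positive integer, let $B_0$ be a box of level $l_0$, and let $\mathcal E$ be a countable collection of sparse sets. Suppose that
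\begin{enumerate}
\item[(a)] for each $l>l_0$, the sets starting at level $l$ have total $\delta$-cost at most $\delta/8$;
\item[(b)] the sets starting at levels $l\leq l_0$ have total $\delta$-cost less than $|B_0|/2$.
\end{enumerate}
Then $B_0$ contains a compact set of dimension at least $d-2n\delta$ which misses every open set covered by finitely many members of $\mathcal E$.
\end{lemma}

\begin{proof}
For a box $B$ of level $j$ put
\[
\Phi(B)=2\sum_{E\in\mathcal E:\ l(E)\leq j}\frac{|E\cap B|}{|B|}\,2^{\delta(l(E)+s(E)-j)} .
\]
Every $E$ starting at a level $l\leq l_0$ has $|E\cap B_0|\leq\varepsilon(E)$, so (b) gives $\Phi(B_0)<1$. Suppose that $j\geq l_0$ and $\Phi(B)<1$. By (a), the mean of $\Phi$ over the boxes of level $j+1/\delta$ inside $B$ is at most $\Phi(B)/2+1/4<3/4$. So at least a quarter of them have $\Phi<1$. Retain these and repeat, beginning with $B_0$. Let $\mathcal K$ be the resulting compact set.

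Let $E\in\mathcal E$, and let $j$ be the first level of the construction with $j\geq l(E)+s(E)$. For a retained box $B$ of level $j$, the ratio $|E\cap B|/|B|$ is $0$ or $1$. The value $1$ contradicts (b) if $j=l_0$, and contradicts $\Phi(B)<1$ otherwise. Hence an open set covered by finitely many members of $\mathcal E$ meets each retained box of high level in a null set. Being open, it does not meet such a box at all.

Divide the mass of each retained box equally among its retained children. This gives a probability measure on $\mathcal K$, in whose construction a box $B$ of level $j$ receives mass at most $2^{2\delta j}|B|/|B_0|$. Given a small $\rho>0$, take the first level $j$ of the construction with $2^{1-j/n}\leq\rho$. Boxes of that level have diameter at most $\rho$. So a ball of radius $\rho$ has mass $\ll2^{2\delta j}\rho^d\ll\rho^{d-2n\delta}$, with constants depending also on $B_0$ and $\delta$. The mass distribution principle \cite[Chapter 4]{Falconer} completes the proof.
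\end{proof}

\section{Regular points}\label{sec:regular}

Throughout this section the targets $\yy_k$ and the index $j$ are fixed.

\subsection{Definitions}

Let $W$ be obtained from $Z$ by multiplying row $i$ by $2^{e_i(j)}$. In the coordinates $W$, the boxes of level $j$ are unit cubes, which we call \emph{cells}. Let $\mathcal Q$ be the image of $[0,1]^d$. We consider the family of \emph{forms}
\[
\ell(W)=\uu_kW-2^{j/n}(\yy_k+\pp)=2^{j/n}(\vv_kZ-\yy_k-\pp)\qquad(k\in I_j,\ \pp\in\Z^n),
\]
and write $\uu_\ell=\uu_k$. The family is periodic with fundamental domain $\mathcal Q$. Fix the constants
\[
T=3D\Lambda+2,\qquad\eta=\frac1{4(D+n+2)},\qquad P=\frac{2n+2}{\kappa},\qquad\gamma=\frac{\eta}{P(n+2)+1}.
\]
Note that $\gamma\leq\eta$, $P\gamma\leq1$ and $\gamma\leq1/(2n+2)$.

Let $\mathcal U=\{\uu\in\R^D:\Lambda^{-1}\leq|\uu|\leq\Lambda\}$. Let $\mathcal F_S$ be the space of real Lipschitz functions $f(\uu,\bt)$ on $\mathcal U\times\R^n$ which vanish for $|\bt|>S$. We write $[f]$ for the sum of the supremum norm and the Lipschitz constant of $f$. Define measures on $\mathcal U\times\R^n$ by
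\[
\nu_{W,K}(f)=K^{-n}\sum_\ell f\Big(\uu_\ell,\frac{\ell(W)}K\Big),\qquad
\mu(f)=2^{-j}\sum_{k\in I_j}\int_{\R^n}f(\uu_k,\bt)\,d\bt .
\]
Finally, let $N(W;K,r)$ be the number of ordered pairs of distinct forms $\ell,\ell'$ with
\[
|\ell(W)|\leq(T+1)K,\qquad|\ell'(W)|\leq(T+1)K,\qquad|\uu_\ell\wedge\uu_{\ell'}|\leq r .
\]

Call $K$ \emph{admissible} if $1\leq K\leq2^{\kappa j/(2n)}$. For such $K$, the bound \eqref{eq:spread} is available for all $r\geq1/K$.

\begin{definition}
Let $K$ be admissible. A point $W$ is \emph{$K$-regular} if
\begin{align}
&|\nu_{W,K}(f)-\mu(f)|\leq K^{-\eta}[f]\quad\text{for all }f\in\mathcal F_T,\tag{R1}\\
&\avg_{B(W,2K)}N(\,\cdot\,;K^\gamma,K^{-P\gamma})\leq K^{-\gamma}.\tag{R2}
\end{align}
\end{definition}

Condition (R1) says that the forms are evenly distributed around $W$ at scale $K$. Condition (R2) says that nearly parallel pairs are rare at the next scale $K^\gamma$. The $K$-regular points form a closed set. Applying (R1) to a cutoff function gives
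\begin{equation}\label{eq:count}
\#\{\ell:|\ell(W)|\leq(T-1)K\}\ll K^n\qquad\text{if $W$ is $K$-regular.}
\end{equation}

\subsection{Most points are regular}

\begin{lemma}\label{lem:criterion}
Let $K$ be admissible, let $\Omega$ be an axis-parallel rectangle with all sides at least $K$, and let $\Omega^+$ be its $2K$-neighbourhood. Suppose that
\begin{align}
&\avg_{W\in\Omega}|\nu_{W,K}(f)-\mu(f)|^2\ll K^{-1}[f]^2\quad\text{for all }f\in\mathcal F_{T+1},\label{eq:var}\\
&\avg_{\Omega^+}N(\,\cdot\,;K^\gamma,K^{-P\gamma})\ll K^{-2\gamma}.\label{eq:near}
\end{align}
Then the proportion of points of $\Omega$ which are not $K$-regular is $O(K^{-\gamma})$.
\end{lemma}

\begin{proof}
Put $\varepsilon=K^{-2\eta}$. Take $O(\varepsilon^{-D-n})$ nonnegative functions $\phi_a\in\mathcal F_{T+1}$, with supports of diameter at most $\varepsilon$ and with $[\phi_a]\ll\varepsilon^{-1}$, whose sum is at most $1$ and equals $1$ for $|\bt|\leq T$. Let $f\in\mathcal F_T$ with $[f]\leq1$. Then $f$ differs by at most $\varepsilon\sum_a\phi_a$ from a linear combination of the $\phi_a$ with coefficients in $[-1,1]$. Hence
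\[
|\nu_{W,K}(f)-\mu(f)|\ll\varepsilon+\sum_a|\nu_{W,K}(\phi_a)-\mu(\phi_a)| .
\]
The right-hand side does not depend on $f$. By \eqref{eq:var}, its average over $\Omega$ is
\[
\ll\varepsilon+\varepsilon^{-D-n-1}K^{-1/2}\ll K^{-2\eta}.
\]
By Markov's inequality, (R1) fails on a proportion $O(K^{-\eta})$ of $\Omega$. Since $|\Omega^+|\ll|\Omega|$, Fubini's theorem and \eqref{eq:near} show that the left-hand side of (R2) has average $O(K^{-2\gamma})$ over $\Omega$. So (R2) fails on a proportion $O(K^{-\gamma})$.
\end{proof}

The next lemma uses the classical pairwise independence mentioned in the introduction.

\begin{lemma}\label{lem:global}
If $K$ is admissible, the proportion of points of $\mathcal Q$ which are not $K$-regular is $O(K^{-\gamma})$.
\end{lemma}

\begin{proof}
The statement is trivial for bounded $K$, so we may assume $2(T+1)K<2^{j/n}$. Then for each $k$ and $W$, at most one $\pp$ gives $|\ell(W)|\leq(T+1)K$. Let $Z$ be uniformly distributed in $[0,1]^d$. If $k\neq k'$, then $\vv_k$ and $\vv_{k'}$ are linearly independent integer vectors, so $(\vv_kZ,\vv_{k'}Z)$ is uniformly distributed modulo $\Z^{2n}$.

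It follows that $\nu_{W,K}(f)$ is a sum of $2^j$ pairwise independent random variables. The $k$th has mean $2^{-j}\int f(\uu_k,\bt)\,d\bt$ and second moment $O(2^{-j}K^{-n}[f]^2)$. This gives \eqref{eq:var} for $\Omega=\mathcal Q$. By independence and \eqref{eq:spread}, the mean of $N(W;K^\gamma,K^{-P\gamma})$ is $\ll K^{2n\gamma}K^{-P\gamma\kappa}=K^{-2\gamma}$. By periodicity this gives \eqref{eq:near}, and Lemma \ref{lem:criterion} applies.
\end{proof}

\subsection{Regularity passes to smaller scales}

The following lemma replaces independence inside a small cube. The essential point is that its error terms do not depend on the ratio $K/L$.

\begin{lemma}\label{lem:transversal}
Let $W_0$ be $K$-regular, let $1\leq L\leq K/(T+2)$, and write $\nu^Y=\nu_{W_0+KY,L}$. Let $\omega\geq0$ be a fixed smooth function supported in $B(0,3)$ with $\int\omega=1$.
\begin{enumerate}
\item[(i)] For $f\in\mathcal F_{T+2}$,
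\[
\int\omega(Y)\,\nu^Y(f)\,dY=\mu(f)+O(K^{-\eta}[f]).
\]
\item[(ii)] Let $0<r\leq1$. Let $\Psi$ be a Lipschitz function on $(\mathcal U\times\R^n)^2$ which vanishes unless $|\bt|,|\bt'|\leq T+2$ and $|\uu\wedge\uu'|\geq r$. Then
\[
\int\omega(Y)\,(\nu^Y\otimes\nu^Y)(\Psi)\,dY=(\mu\otimes\mu)(\Psi)+O(K^{-\eta}r^{-n-1}[\Psi]).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (ii). Put $M=K/L$ and $\nu=\nu_{W_0,K}$. Since
\[
\ell(W_0+KY)/L=M\big(\ell(W_0)/K+\uu_\ell Y\big),
\]
the integral equals $(\nu\otimes\nu)(\widetilde\Psi)$, where
\[
\widetilde\Psi(\uu,\bt,\uu',\bt')=M^{2n}\int\omega(Y)\,\Psi\big(\uu,M(\bt+\uu Y),\uu',M(\bt'+\uu'Y)\big)\,dY .
\]
For linearly independent $\uu,\uu'$, let $\varrho_{\uu,\uu'}$ be the density of the image of $\omega\,dY$ under $Y\mapsto(\uu Y,\uu'Y)$. A change of variables gives
\begin{equation}\label{eq:kernel}
\widetilde\Psi(\uu,\bt,\uu',\bt')=\iint\Psi(\uu,\mathbf s,\uu',\mathbf s')\,
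\varrho_{\uu,\uu'}\Big(\frac{\mathbf s}M-\bt,\frac{\mathbf s'}M-\bt'\Big)\,d\mathbf s\,d\mathbf s' .
\end{equation}
Integrating in $\bt$ and $\bt'$ shows that $(\mu\otimes\mu)(\widetilde\Psi)=(\mu\otimes\mu)(\Psi)$. Moreover, $\widetilde\Psi$ vanishes unless $|\bt|,|\bt'|\leq1+3D\Lambda=T-1$.

We claim that $[\widetilde\Psi]\ll r^{-n-1}[\Psi]$. Suppose that $|\uu|,|\uu'|\leq\Lambda$ and $|\uu\wedge\uu'|\geq r/2$. Let $V$ be the matrix with rows $\uu,\uu'$. After permuting coordinates, write $VY=V_1Y_1+V_2Y_2$, where $V_1$ is a $2\times2$ matrix with $|\det V_1|\geq r/2$. Then
\[
\varrho_{\uu,\uu'}(S)=|\det V_1|^{-n}\int\omega\big(V_1^{-1}(S-V_2Y_2),Y_2\big)\,dY_2,
\]
with no integration if $D=2$. The differential of $Y_1=V_1^{-1}(S-V_2Y_2)$ in the variables $(S,V)$ is $V_1^{-1}(dS-dV\,Y)$, which is $O(1/r)$ on the support of $\omega$. Thus in this region $\varrho\ll r^{-n}$, and its first derivatives in $(S,V)$ are $O(r^{-n-1})$.

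By \eqref{eq:kernel}, we get $|\widetilde\Psi|\ll r^{-n}[\Psi]$. This proves the Lipschitz bound for two points at distance more than $r/(8\Lambda)$. For two closer points, either $|\uu\wedge\uu'|<r$ at both, in which case $\widetilde\Psi$ vanishes at both, or $|\uu\wedge\uu'|\geq r/2$ on the segment joining them. In the latter case the bound follows from \eqref{eq:kernel} and the derivative estimate. This proves the claim.

Now write $\nu\otimes\nu-\mu\otimes\mu=(\nu-\mu)\otimes\nu+\mu\otimes(\nu-\mu)$, and apply (R1) to the factor $\nu-\mu$ in each term. Both $\mu$ and $\nu$ give mass $O(1)$ to $\{|\bt|\leq T-1\}$, the latter by \eqref{eq:count}. This proves (ii).

The proof of (i) is the same with one factor. The density of $\uu Y$ and its first derivatives are $O(1)$ for $1/(2\Lambda)\leq|\uu|\leq\Lambda$, so no power of $r$ appears.
\end{proof}

Fix $K_*\geq2$ such that $K^\gamma\leq K/(T+2)$ for all $K\geq K_*$.

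\begin{proposition}\label{prop:descent}
Let $K\geq K_*$ be admissible, let $W_0$ be $K$-regular, and put $L=K^\gamma$. Then the proportion of points of $B(W_0,K)$ which are not $L$-regular is $O(L^{-\gamma})$.
\end{proposition}

\begin{proof}
We check the hypotheses of Lemma \ref{lem:criterion} at scale $L$, with $\Omega=B(W_0,K)$. Then $\Omega^+\subseteq B(W_0,2K)$. Put $r=L^{-P}$. Our choice of constants gives
\[
r\geq1/K,\qquad r^\kappa\leq L^{-1},\qquad K^{-\eta}r^{-n-2}=L^{-1}.
\]
Condition (R2) at $W_0$ says that $N(\,\cdot\,;L,r)$ has average at most $L^{-1}$ over $B(W_0,2K)$.

\emph{The variance.} Take $\omega$ supported in $B(0,2)$ with $\omega\gg1$ on $B(0,1)$. Let $f\in\mathcal F_{T+1}$ with $[f]\leq1$. Let $\chi(\uu,\uu')\in[0,1]$ be a cutoff with Lipschitz constant $O(1/r)$, equal to $0$ if $|\uu\wedge\uu'|\leq r/2$ and to $1$ if $|\uu\wedge\uu'|\geq r$. Put $\Psi=\chi\cdot(f\otimes f)$. Separating the nearly parallel pairs and the diagonal, we have
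\[
\big|\nu^Y(f)^2-(\nu^Y\otimes\nu^Y)(\Psi)\big|\leq L^{-2n}N(W_0+KY;L,r)+L^{-n}\nu^Y(f^2).
\]
By (R2) and Lemma \ref{lem:transversal}(i), the right-hand side has integral $O(L^{-1})$ against $\omega$. By Lemma \ref{lem:transversal}(ii) and \eqref{eq:spread},
\[
\int\omega(Y)\,(\nu^Y\otimes\nu^Y)(\Psi)\,dY=\mu(f)^2+O(r^\kappa+K^{-\eta}r^{-n-2})=\mu(f)^2+O(L^{-1}).
\]
Also $\int\omega(Y)\,\nu^Y(f)\,dY=\mu(f)+O(L^{-1})$. Expanding the square gives
\[
\int\omega(Y)\,|\nu^Y(f)-\mu(f)|^2\,dY\ll L^{-1},
\]
which proves \eqref{eq:var} at scale $L$.

\emph{The nearly parallel pairs.} Put $L_1=L^\gamma$ and $r_1=L_1^{-P}\geq r$. Choose $0\leq\Psi\leq1$ with $[\Psi]\ll1/r$ such that:
\begin{itemize}
\item $\Psi=1$ if $|\bt|,|\bt'|\leq T+1$ and $r\leq|\uu\wedge\uu'|\leq r_1$;
\item $\Psi=0$ unless $|\bt|,|\bt'|\leq T+2$ and $r/2\leq|\uu\wedge\uu'|\leq2r_1$.
\end{itemize}
Then
\[
N(W;L_1,r_1)\leq N(W;L,r)+L_1^{2n}(\nu_{W,L_1}\otimes\nu_{W,L_1})(\Psi).
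\]
Use (R2) for the first term. For the second, use \eqref{eq:spread} and Lemma \ref{lem:transversal}(ii) at scale $L_1$, with $\omega\gg1$ on $B(0,2)$. We obtain
\[
\avg_{B(W_0,2K)}N(\,\cdot\,;L_1,r_1)\ll L^{-1}+L_1^{2n}(r_1^\kappa+L^{-1})\ll L_1^{-2},
\]
because $L^{-1}\leq L_1^{-2n-2}=r_1^\kappa$. This is \eqref{eq:near} at scale $L$.
\end{proof}

\subsection{The irregular cells}

Call a cell \emph{$K$-regular} if it contains a $K$-regular point, and \emph{$K$-irregular} otherwise. For $K\geq2$ put $s(K)=\lceil C_0\log K\rceil$. By \eqref{eq:grid}, we can fix $C_0$ so large that the following hold.
\begin{itemize}
\item If $s(K)\leq j$, then the boxes of level $j-s(K)$ have all sides at least $K^{1/\gamma}$ in the coordinates $W$.
\item If $K^{1/\gamma}$ is not admissible, then $s(K)\geq j$.
\end{itemize}

\begin{proposition}\label{prop:irregular}
Let $K\geq K_*$ be admissible. Put $K_i=K^{\gamma^{-i}}$ and $s_i=\min(j,s(K_i))$ for $i\geq0$. Then the $K$-irregular cells are covered by finitely many sets $E_0,E_1,\dots$, where $E_i$ is $(j-s_i,\,s_i,\,CK_i^{-\gamma/2})$-sparse.
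\end{proposition}

\begin{proof}
Let $I$ be the largest index with $K_I$ admissible, and let $G_i$ be the set of $K_i$-regular points. Put $F_i=G_{i+1}\setminus G_i$ for $i<I$, and $F_I=\R^d\setminus G_I$. These sets cover the complement of $G_0$.

We claim that $F_i$ has density $O(K_i^{-\gamma})$ in every box of level $j-s_i$. If $s_i=j$, which includes the case $i=I$, this follows from Lemma \ref{lem:global}. Otherwise, cover the box by cubes of side $K_{i+1}$ whose total volume is comparable to that of the box. A cube which meets $F_i$ lies in $B(W_0,K_{i+1})$ for some $W_0\in G_{i+1}$. The claim then follows from Proposition \ref{prop:descent}.

Let $E_i$ be the union of the cells in which $F_i$ has density at least $2^{-i-1}$. An irregular cell is covered by the $F_i$, so it belongs to some $E_i$. The density of $E_i$ in a box of level $j-s_i$ is $\ll2^iK_i^{-\gamma}\ll K_i^{-\gamma/2}$.
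\end{proof}

Fix $\delta_0>0$ so small that $2^{\delta_0s(K)}\ll K^{\gamma/4}$ for all $K\geq2$. Then for $\delta\leq\delta_0$,
\begin{equation}\label{eq:cost}
\text{the $\delta$-cost of $E_i$ is }O(K_i^{-\gamma/4}),\qquad\text{and}\qquad\sum_{i\geq0}K_i^{-\gamma/4}\ll K^{-\gamma/4}.
\end{equation}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

For a target sequence $(\yy_k)$ and $b>0$, define the open set
\[
H_j(b)=\{Z:\|\vv_kZ-\yy_k\|<b\,2^{-j/n}\text{ for some }k\in I_j\}.
\]
In the coordinates of Section \ref{sec:regular}, it is the set where $|\ell(W)|<b$ for some form $\ell$.

\subsection{The lower bound}

First fix one target sequence and $0<b\leq1$. We cover each $H_j(b)$ by finitely many sparse sets. Put
\[
K=K_*b^{-4n/\gamma},\qquad s_0=\min(j,s(K)),\qquad s'=\lceil n\log_2(2/b)\rceil .
\]
By \eqref{eq:grid}, the boxes of level $j+s'$ have sides at most $b$ in the coordinates $W$. On any such box which meets $H_j(b)$, some form satisfies $|\ell|\leq(1+D\Lambda)b$. So the union of these boxes has density $O(b^n)$ in every box of level $0$.

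If $s_0=j$, let $E_*$ be this union. If $s_0<j$, then $K$ is admissible. In that case we cover the $K$-irregular cells by the sets $E_i$ of Proposition \ref{prop:irregular}, and we let $E_*$ consist only of those boxes of the union which lie in $K$-regular cells. We claim that in both cases
\[
E_*\text{ is }(j-s_0,\ s_0+s',\ Cb^n)\text{-sparse}.
\]
Only the second case needs proof. A cube of side $K$ which meets $E_*$ lies in $B(W_0,2K)$ for some $K$-regular point $W_0$. Any form with $|\ell|\leq(1+D\Lambda)b$ somewhere on this cube has $|\ell(W_0)|\leq(T-1)K$. By \eqref{eq:count} there are $O(K^n)$ such forms. Since $|\uu_\ell|\geq\Lambda^{-1}$, each accounts for a proportion $O((b/K)^n)$ of the cube. Covering a box of level $j-s_0$ by cubes of side $K$ proves the claim.

Since $s_0+s'\ll\log(2/b)$, the $\delta$-cost of $E_*$ is $O(b^{n-C\delta})$ for $\delta\leq\delta_0$. Now let $j$ vary. For a fixed index $i$, a set $E_i$ starting at a level $l\geq1$ comes from the single value $j=l+s(K_i)$. At most $s(K_i)+1$ values of $j$ give a set $E_i$ starting at level $0$. The same holds for $E_*$, with $K$ in place of $K_i$. By \eqref{eq:cost}, the total $\delta$-cost of the sets starting at level $l$ is therefore
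\begin{equation}\label{eq:total}
\ll b^{n-C\delta}\quad\text{if }l\geq1,\qquad\qquad\ll b^{n-C\delta}\log(2/b)\quad\text{if }l=0 .
\end{equation}

We now prove (i), allowing constants to depend on $\lambda$ and $\sum_hc_h^\lambda$. We may assume that $c$ is small, since otherwise the assertion is trivial for large $C$. Carry out the construction for each $h$, with $b=c\,c_h$. Choose $\delta\in[C_1c^n,2C_1c^n]$ with $1/\delta$ an integer, where $C_1$ is a constant to be fixed. If $c$ is small in terms of $C_1$, then $\delta\leq\delta_0$, $n-C\delta>\lambda$ and $c^{-C\delta}\leq2$.

Sum \eqref{eq:total} over $h$. The total cost at each level $l\geq1$ is at most $C_2c^n$, where $C_2$ does not depend on $C_1$. The total cost at level $0$ is finite. With $C_1=8C_2$, condition (a) of Lemma \ref{lem:cantor} holds.

Choose a box $B_0\subseteq U$, of level $l_0$ say. The sets starting at levels $l\leq l_0$ have finite total cost. So condition (b) holds once we discard the sets belonging to finitely many pairs $(h,j)$. Lemma \ref{lem:cantor} now gives a subset of $U$, of dimension at least $d-4nC_1c^n$, which misses the set $H_j(c\,c_h)$ of the $h$th target for all remaining pairs $(h,j)$. For $Z$ in this subset, for such a pair $(h,j)$ and for $k\in I_j$,
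\[
\|\vv_kZ-\yy_k^{(h)}\|\geq c\,c_h2^{-j/n}\geq c\,c_hk^{-1/n}.
\]
This proves (i).

\subsection{The upper bound}

The set in (ii) is contained in a countable union of integer translates of the sets
\[
S=[0,1]^d\setminus\bigcup_{j\geq j_0}H_j(c/4),\qquad j_0\text{ large}.
\]
Let $K\geq K_*$ be a large constant. Take $j_0>s(K)$, so that $K$ is admissible for all $j\geq j_0$. We show that most points lie in regular cells for at least half of the indices $j$, and that each such index removes a fixed proportion of the volume.

For $Z$ on no box boundary, let $R_J(Z)$ be the number of $j\in[j_0,J]$ for which the box of level $j$ containing $Z$ is a $K$-irregular cell. This depends only on the box of level $J$ containing $Z$. Put
\[
M_J=\int_{[0,1]^d}2^{\delta_0R_J(Z)}\,dZ .
\]
Let $J\geq j_0$, and let $E_i$ and $s_i$ be given by Proposition \ref{prop:irregular} for $j=J$. Outside the $E_i$ we have $R_J=R_{J-1}$. Everywhere we have $R_J\leq R_{J-s_i}+s_i$, and $R_{J-s_i}$ is constant on boxes of level $J-s_i$. Hence \eqref{eq:cost} gives
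\[
M_J\leq M_{J-1}+C\sum_iK_i^{-\gamma/4}M_{J-s_i}\leq(1+CK^{-\gamma/4})M_{J-1}.
\]
For large $K$ it follows that $M_J\leq2^{\delta_0J/4}$, and so
\begin{equation}\label{eq:deviation}
|\{Z\in[0,1]^d:R_J(Z)\geq J/2\}|\leq2^{-\delta_0J/4}.
\end{equation}

Put $s_0=s(K)$. For $j\geq j_0$, call a box $B$ of level $j-s_0$ \emph{good} if it contains a $K$-regular point $W_0$ for the index $j$. Its sides are at least $K$ in the coordinates $W$, so there is $W_1$ with $B(W_1,K/2)\subseteq B$ and $|W_1-W_0|\leq K$. The function
\[
f(\uu,\bt)=\max\big(0,\ 1-4\Lambda|\bt+\uu(W_1-W_0)/K|\big)
\]
lies in $\mathcal F_T$, and has $[f]\ll1$ and $\mu(f)\gg1$. For large $K$, condition (R1) gives $\nu_{W_0,K}(f)>0$. Thus some form has $|\ell(W_1)|\leq K/(4\Lambda)$, and this form vanishes somewhere in $B(W_1,K/4)$. Consequently there is $s'=s'(c)$ such that every good box of level $j-s_0$ contains a box of level $j+s'$ lying inside $H_j(c/4)$. Put $s=s_0+s'$. By \eqref{eq:grid}, the smaller box occupies at least a fixed proportion $\varepsilon=\varepsilon(c)\in(0,1)$ of the good one.

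Fix a residue class modulo $s$, and consider only indices $j\geq j_0$ in that class. The ranges of levels $[j-s_0,j+s']$ then follow one another consecutively. Define a function on $[0,1]^d$ as follows. It vanishes at $Z$ if, for some such $j\leq J$, the box of level $j+s'$ containing $Z$ lies inside $H_j(c/4)$. Otherwise it equals $(1-\varepsilon)^{-g}$, where $g$ is the number of such $j\leq J$ for which the box of level $j-s_0$ containing $Z$ is good. Adding one more index does not increase the integral of this function, so the integral is at most $1$.

Now let $J$ be large, and consider a box of level $J+s'$ in $[0,1]^d$ which meets $S$ and on which $R_J<J/2$. None of the $s$ functions just defined vanishes on its interior, and for some residue class we have $g\geq J/(3s)$. By Markov's inequality and \eqref{eq:deviation}, the boxes of level $J+s'$ in $[0,1]^d$ which meet $S$ have total volume at most
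\[
2^{-\delta_0J/4}+s(1-\varepsilon)^{J/(3s)}\leq2^{-\delta_1J}.
\]
Here $\delta_1>0$ depends on $c$, but not on the target or on $j_0$.

Cut these boxes into cubes whose side $\rho$ is their shortest side. By \eqref{eq:grid} we have $\rho\geq2^{-CJ}$ for large $J$, and $\rho\to0$ as $J\to\infty$. The number of cubes is at most $2^{-\delta_1J}\rho^{-d}\leq\rho^{-d+\delta_1/C}$. Therefore $\dim S\leq d-\delta_1/C$, which proves (ii). \qed

\section{Proof of Theorems \ref{thm:doubly} and \ref{thm:singly}}

\subsection{The doubly metric case}

List $\Z^m\setminus\{\mathbf 0\}$ as $\qq_1,\qq_2,\dots$ in order of nondecreasing norm, so that $k\asymp|\qq_k|^m$. Put $D=m+1$ and $\vv_k=(\qq_k,1)$. These vectors are pairwise linearly independent. Take $A_i(j)=2^{j/m}$ for $i\leq m$, and $A_{m+1}(j)=1$. Then $|\uu_k|\asymp1$, and
\[
|\uu_k\wedge\uu_{k'}|\geq2^{-j/m}|\qq_k-\qq_{k'}|\qquad(k,k'\in I_j).
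\]
For $2^{-j/m}\leq r\leq1$, each $k$ therefore has $O(r^m2^j)$ partners $k'$ in \eqref{eq:spread}. So the sequence is spread, with $\kappa=1/m$.

Let $Z$ be the matrix $X$ with the row $-\balpha$ appended. Then $\vv_kZ=\qq_kX-\balpha$. Theorem \ref{thm:doubly} is now Theorem \ref{thm:general} for a single target sequence. \qed

\subsection{The singly metric case}

Let $D=m\geq2$. Choose one vector from each pair $\pm\vv$ of primitive vectors in $\Z^m$, and list the chosen vectors in order of nondecreasing norm. They are pairwise linearly independent, and $k\asymp|\vv_k|^m$. Take $A_i(j)=2^{j/m}$.

Fix $k\in I_j$, and let $v_{k,i}$ be a coordinate of $\vv_k$ of largest absolute value. If $|\uu_k\wedge\uu_{k'}|\leq r$, then $v_{k',i}$ determines each other coordinate of $\vv_{k'}$ to within $O(r2^{j/m})$. For $2^{-j/m}\leq r\leq1$ this leaves $O(r^{m-1}2^j)$ choices of $k'$. So the sequence is spread. The upper bound follows from Theorem \ref{thm:general}(ii), by considering only the vectors $\qq=\vv_k$.

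For the lower bound, write a nonzero $\qq$ uniquely as $g\vv_k$ with $g\in\Z\setminus\{0\}$. Then
\[
\|\qq X-\yy_\qq\|=|g|\min_{\mathbf a\in\{0,\dots,|g|-1\}^n}\Big\|\vv_kX-\frac{\yy_{g\vv_k}+\mathbf a}{g}\Big\| .
\]
For $h=(g,\mathbf a)$ put $\yy_k^{(h)}=(\yy_{g\vv_k}+\mathbf a)/g$ and $c_h=|g|^{-1-m/n}$. We have
\[
\sum_hc_h^\lambda=\sum_{g\neq0}|g|^{n-\lambda(1+m/n)}.
\]
The exponent tends to $-m\leq-2$ as $\lambda\to n$, so the series converges for some $\lambda<n$. Any $X$ in the set given by Theorem \ref{thm:general}(i) satisfies
\[
|\qq|^{m/n}\|\qq X-\yy_\qq\|\gg|g|^{1+m/n}\,k^{1/n}\min_{\mathbf a}\|\vv_kX-\yy_k^{(g,\mathbf a)}\|\geq c
\]
for all but finitely many $\qq$. Rescaling $c$ completes the proof. \qed

\subsection{The corollaries}

For Corollary \ref{cor:countable}, number the moving targets by $e=1,2,\dots$. Repeat the arguments above with $e$ as an additional index, and with each $c_h$ multiplied by $2^{-e}$. Then let $c\to0$.

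For Corollary \ref{cor:primes}, take $n=1$ and $\vv_k=(p_k,1)$, where $p_k$ is the $k$th prime. Put $A_1(j)=(j+1)2^j$ and $A_2(j)=1$. Chebyshev's estimates give $|\uu_k|\asymp1$ and $k\asymp p_k/\log p_k$. By the Brun--Titchmarsh inequality, an interval of length $z\geq2$ contains $O(z/\log z)$ primes. For $r\geq2^{-j/2}$, there are therefore $O(r2^j)$ primes within distance $rA_1(j)$ of $p_k$. So the sequence is spread with $\kappa=1/2$, and the two assertions follow from the two parts of Theorem \ref{thm:general}. \qed

\section{Proof of Theorem \ref{thm:limits}}

\subsection{Failure of the winning property}

In Schmidt's $(a,b)$-game \cite{Schmidt1}, Bob and Alice choose nested closed balls in turn, and Bob starts. Each of Alice's moves multiplies the radius by $a$, and each of Bob's multiplies it by $b$. A set is \emph{$a$-winning} if for every $0<b<1$ Alice can force the limit point into it. It is \emph{winning} if it is $a$-winning for some $a$. An $a$-winning set is $a'$-winning for all $a'<a$ \cite{Schmidt1}, so it suffices to consider $a=1/2,1/3,\dots$.

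Let $(\vv_k)$ be the sequence used to prove Theorem \ref{thm:doubly} or Theorem \ref{thm:singly}. In both cases $|\vv_k|\ll k$. Fix $a$ and let $b\leq1/2$. Bob starts with the unit ball centred at the origin. When Alice plays a ball of radius $\rho$, he centres his reply at a nearest point to her centre in the grid $(\rho/d)\Z^d$. This is a legal move. Given his previous ball, the number of possible replies is bounded in terms of $a$ and $d$ alone. So if $b$ is small enough, the set $\mathcal K_a$ of possible outcomes has upper box dimension less than $1/3$.

Assign to the values of $a$ pairwise disjoint infinite sets of indices $j$. For each large $j$ assigned to $a$, cover $\mathcal K_a$ by balls of radius $8^{-j}$ with centres $Z_k$, $k\in I_j$, and put $\yy_k=\vv_kZ_k$. Let all other targets be zero. For every $Z\in\mathcal K_a$ and every such $j$, some $k\in I_j$ has $k^{1/n}\|\vv_kZ-\yy_k\|\ll2^{-j}$. Thus no point of any $\mathcal K_a$ is badly approximable for this target, which proves (i).

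\subsection{Targets depending on the numerator}

Fix an integer $R\geq1$, a real number $\alpha_0$ and a positive multiple $Q_0$ of $2^{R+1}$. Put $w=2^{1-R}/R$ and $\Delta=w/Q_0$. We define $y_{p,q}$ for $Q_0\leq q<2^RQ_0$ so that, for every $x\in\R$ and $\alpha\in[\alpha_0-w,\alpha_0]$, the inequality
\begin{equation}\label{eq:cover}
q\,|qx-\alpha-p-y_{p,q}|\leq24/R
\end{equation}
has a solution with $q$ in this range.

For $0\leq i<R$ put
\[
Q=2^iQ_0,\qquad M=2^{R-i},\qquad\tau=6M\Delta=\frac{12}{RQ}.
\]
Divide the integers in $[Q,2Q)$ into $M$ blocks of $Q/M\geq2$ consecutive integers, with first elements $q_0,\dots,q_{M-1}$. For $q$ in the $e$th block, and for each integer $l\equiv i+Re\pmod{RM}$, define $p\in\Z$ and $y_{p,q}\in[-\frac12,\frac12)$ by
\[
p+y_{p,q}=ql\Delta-\alpha_0+(q-q_e)\tau .
\]
For fixed $q$, the right-hand sides differ by at least $QRM\Delta=2$. So different $l$ give different $p$, and the definition is consistent.

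Now let $l\Delta\leq x<(l+1)\Delta$ and $\alpha\in[\alpha_0-w,\alpha_0]$. The integer $l$ determines $i$ and then $e$. For $q$ in the corresponding block and $p$ as above,
\[
qx-\alpha-p-y_{p,q}=q(x-l\Delta)+(\alpha_0-\alpha)-(q-q_e)\tau .
\]
At the first element of the block this is nonnegative. At the last it is at most $3Q\Delta-\tau Q/(2M)=0$. Consecutive values differ by at most $\tau$. So some value has modulus at most $\tau$, which gives \eqref{eq:cover}.

The length $w$ depends only on $R$. Carry out the construction for each of the countably many pairs $(R,\alpha_0)$ with $\alpha_0\in w\Z$, using disjoint ranges of $q$. Set all remaining $y_{p,q}$ equal to zero. Then every $(x,\alpha)$ satisfies \eqref{eq:cover} for every $R$, with a different $q$ for each $R$. This proves (ii). \qed

\begin{thebibliography}{99}

\bibitem{BV}
D.~Badziahin and S.~Velani, \emph{Multiplicatively badly approximable numbers and generalised Cantor sets}, Adv. Math. \textbf{228} (2011), 2766--2796.

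\bibitem{BFK}
R.~Broderick, L.~Fishman, and D.~Kleinbock, \emph{Schmidt's game, fractals, and orbits of toral endomorphisms}, Ergodic Theory Dynam. Systems \textbf{31} (2011), 1095--1107.

\bibitem{BM}
Y.~Bugeaud and N.~Moshchevitin, \emph{Badly approximable numbers and Littlewood-type problems}, Math. Proc. Cambridge Philos. Soc. \textbf{150} (2011), 215--226.

\bibitem{Cassels}
J.~W.~S. Cassels, \emph{An introduction to Diophantine approximation}, Cambridge University Press, 1957.

\bibitem{Cordoba}
A.~C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. \textbf{99} (1977), 1--22.

\bibitem{ET}
M.~Einsiedler and J.~Tseng, \emph{Badly approximable systems of affine forms, fractals, and Schmidt games}, J. Reine Angew. Math. \textbf{660} (2011), 83--97.

\bibitem{Falconer}
K.~Falconer, \emph{Fractal geometry: Mathematical foundations and applications}, John Wiley \& Sons, 1990.

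\bibitem{FSU}
L.~Fishman, D.~Simmons, and M.~Urba\'nski, \emph{Diophantine approximation and the geometry of limit sets in Gromov hyperbolic metric spaces}, Mem. Amer. Math. Soc. \textbf{254} (2018), no.~1215.

\bibitem{HR}
M.~Hauke and F.~A. Ram\'irez, \emph{The Duffin--Schaeffer conjecture with a moving target}, preprint, 2024.

\bibitem{HKS}
M.~Hussain, S.~Kristensen, and D.~Simmons, \emph{Metrical theorems on systems of affine forms}, J. Number Theory \textbf{213} (2020), 67--100.

\bibitem{Jarnik}
V.~Jarn\'ik, \emph{Zur metrischen Theorie der diophantischen Approximationen}, Prace Mat.-Fiz. \textbf{36} (1928--29), 91--106.

\bibitem{Kleinbock}
D.~Kleinbock, \emph{Badly approximable systems of affine forms}, J. Number Theory \textbf{79} (1999), 83--102.

\bibitem{KTV}
S.~Kristensen, R.~Thorn, and S.~Velani, \emph{Diophantine approximation and badly approximable sets}, Adv. Math. \textbf{203} (2006), 132--169.

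\bibitem{Mosh}
N.~Moshchevitin, \emph{On some open problems in Diophantine approximation}, arXiv:1202.4539.

\bibitem{PS}
Y.~Peres and W.~Schlag, \emph{Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. \textbf{42} (2010), 295--300.

\bibitem{Schmidt1}
W.~M. Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. \textbf{123} (1966), 178--199.

\bibitem{Schmidt2}
W.~M. Schmidt, \emph{Badly approximable systems of linear forms}, J. Number Theory \textbf{1} (1969), 139--154.

\bibitem{Simmons}
D.~Simmons, \emph{A Hausdorff measure version of the Jarn\'ik--Schmidt theorem}, Math. Proc. Cambridge Philos. Soc. \textbf{164} (2018), 413--459.

\bibitem{Sprindzuk}
V.~G. Sprind\v{z}uk, \emph{Metric theory of Diophantine approximations}, John Wiley \& Sons, 1979.

\bibitem{Wu}
C.~Wu, \emph{$\mathbf{Bad}(\mathbf r;\mathbf s)$ is hyperplane absolute winning}, arXiv:2609.22016.

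\end{thebibliography}

\end{document}
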